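\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Deciding when the covariance matrix of an open quantum system can be tracked}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A covariance matrix tracking (CMT) observer is driven by the output field of a linear quantum plant and reproduces the plant's means and covariances at long times. The known existence conditions are equations in the unknown observer gains. We give necessary and sufficient conditions that involve only the plant and can be checked by linear algebra, with no stability assumption and for any number of accessible outputs. Two conditions decide whether any quantum device can track the plant. A third decides whether a linear time-invariant observer with auxiliary modes can, and we find the supremum of the rates at which such an observer can track the means. When every output is accessible, tracking is possible exactly when the plant is detectable and is stabilizable through its complex noise matrix. It is then possible at any rate, and the criterion is equivalent to the plant's evolution becoming antidegradable in finite time. This answers open questions of Miao, Hush and James on quantum detectability and no-cloning. Examples show that auxiliary modes cannot be avoided, and that a plant previously reported to be untrackable can be tracked.
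\end{abstract}

\maketitle

\section{Introduction}

A feedback controller usually needs an internal representation of the system it controls. In measurement-based quantum control this is supplied by a filter \cite{WM10}. In coherent control \cite{JNP08} there is no measurement record, and the role passes to a \emph{coherent observer}, a second quantum system fed with the output field of the plant. Every detectable linear plant has a mean tracking (MT) observer \cite{MJ12,MJP16}. Other work has addressed the mean square error of coherent estimators \cite{VP13,VA14} and their realization as optical networks \cite{GA16}.

Miao, Hush and James \cite{MHJ15} required the observer to track the covariance matrix as well, and with it the energy and Gaussian entanglement of the plant. Their CMT observers have as many modes as the plant and have drift $A-KC$. Their conditions are a limit identity for general plants and a matrix inequality for Hurwitz plants. Both test a given choice of gains, and neither says which unstable plants admit a successful choice. (A Hurwitz plant is always tracked by a disconnected replica of itself, so there the issue is speed.) They noted that the convergence rate of their observers is limited. They also asked whether detectability has an extension that governs covariance tracking, and whether the obstruction is related to no-cloning. We know of no later work that settles these questions.

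We answer both, for a larger class of observers. Theorem~\ref{th:general} characterizes the plants that can be tracked by an arbitrary device, which may be time-varying, non-Gaussian or measurement-based. Theorem~\ref{th:linear} does the same for linear time-invariant observers with auxiliary modes, and gives the supremal rate. Theorem~\ref{th:full} reduces the criteria to detectability and stabilizability when all outputs are accessible, and identifies them with antidegradability. Our necessary conditions apply in particular to the observers of \cite{MHJ15}. Our constructions use auxiliary modes, and we prove that some plants require them.

Some ingredients have appeared in other settings. Controllability through the complex noise matrix characterizes global minimality of stable quantum linear systems \cite{LGN18} and irreducibility of Gaussian semigroups \cite{GP24,FG26}. Antidegradability, or two-extendibility, of a single Gaussian channel is decided by a semidefinite program \cite{LKAW19}, whereas we decide from the generator whether it ever sets in. Classical filters constrained to reproduce the law of the signal are studied in \cite{FMM23}. We also use standard geometric control theory \cite{TSH01} and the device of adding vacuum noise to make a filter physical \cite{JNP08}.

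Section~\ref{sec:model} sets up the model, and Section~\ref{sec:plants} introduces the observers and the conditions on the plant. The theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:ex} works through four examples analytically, and Section~\ref{sec:disc} discusses what remains open. Notation is collected in the Appendix.

\section{Linear QSDEs and their filters}
\label{sec:model}

The plant has a vector $x_p$ of $n$ quadratures with $x_px_p^T-(x_px_p^T)^T=2i\Theta$. It obeys the quantum stochastic differential equations (QSDEs)
\begin{equation}
dx_p=Ax_p\,dt+B\,dw,\qquad dy=Cx_p\,dt+D\,dw,
\label{eq:plant}
\end{equation}
where the matrices are real and $D=[I_{n_y}\;\,0]$ selects $n_y$ of the $n_w$ field quadratures. The inputs are in the vacuum, so
\[
dw\,dw^T=\Omega\,dt,\qquad \Omega=I+i\Theta_w\succeq0 .
\]
We have $\Omega+\bar\Omega=2I$ and $\ker\Omega=\operatorname{ran}\bar\Omega$. The increment $r^Tdw$ contains only annihilation operators exactly when $\Omega r=0$. The physical realizability conditions \cite{JNP08} can be written as
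\begin{equation}
A\Theta+\Theta A^T+B\Theta_wB^T=0,\quad \Theta C^T+B\Theta_wD^T=0.
\label{eq:PR}
\end{equation}
They imply that $x_p(t)$ commutes with the output up to time $t$. The noise accumulated by the plant is
\[
Q_t=\int_0^te^{As}B\Omega B^Te^{A^Ts}ds .
\]

We describe linear processing of the output through the dual system
\begin{equation}
\dot z=A^Tz-C^Tg,\qquad r=B^Tz-D^Tg .
\label{eq:dual}
\end{equation}
A \emph{trajectory} is a solution $(z,g)$ on $[0,\infty)$, possibly complex, with $g$ locally square integrable. It is \emph{free} if $g=0$, \emph{finite} if it vanishes after some time, and \emph{noiseless} if $\Omega r=0$ almost everywhere. For any two trajectories, Eq.~\eqref{eq:PR} gives
\begin{equation}
r^T\Theta_wr'=g^T\Theta_yg'-\frac{d}{ds}\big(z^T\Theta z'\big).
\label{eq:green}
\end{equation}

A \emph{filter for} a real matrix $Z_0$ is a real pair $(Z,G)$ with $\dot Z=ZA-GC$ and $Z(0)=Z_0$, so that its rows are trajectories. Put $E=ZB-GD$ and $E_0(s)=Z_0e^{As}B$. Integrating $d[Z(t-t')x_p(t')]$ over $t'\in[0,t]$ yields
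\begin{multline}
\int_0^tG(t-t')\,dy(t')=\big(Z_0e^{At}-Z(t)\big)x_p(0)\\
+\int_0^t(E_0-E)(t-t')\,dw(t').
\label{eq:rep}
\end{multline}
The noise in $Z_0x_p$ exceeds the noise in the filtered output by the \emph{margin}
\begin{equation}
\begin{aligned}
N&=\int_0^\infty\Delta(s)\,ds,\\
\Delta&=E_0\Omega E^T+E\Omega E_0^T-E\Omega E^T .
\end{aligned}
\label{eq:N}
\end{equation}
The margin is Hermitian, and it is a concave function of the filter in the semidefinite order. Suppose the filter is finite, or decays exponentially and faster than $e^{As}$ grows. Then Eq.~\eqref{eq:green} gives
\begin{equation}
\Im N=Z_0\Theta Z_0^T-\int_0^\infty G\Theta_yG^Tds .
\label{eq:ImN}
\end{equation}

Every $n\times n$ matrix $N\succeq0$ is the complex covariance of a real combination of vacuum quadratures. Indeed, write $N=\sum_{j=1}^n(a_j-ib_j)(a_j-ib_j)^\dagger$ with real vectors $a_j,b_j$, and put $M_0=[a_1\;b_1\cdots a_n\;b_n]$. Then
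\begin{equation}
N=M_0(I+i\Theta_{2n})M_0^T .
\label{eq:M0}
\end{equation}
Thus, when $Z_0=I$ and $N\succeq0$, adding this noise to the filtered output restores both the plant's commutation relations and its covariance. The task is to find a filter with nonnegative margin.

Our main tool for doing so is delay. If $Z_0A=A_0Z_0$, the \emph{delayed filter} equals $(Z_0e^{As},0)$ for $s<\tau$ and $e^{A_0\tau}(Z,G)(s-\tau)$ afterwards. Its margin is
\begin{equation}
N_\tau=Z_0Q_\tau Z_0^T+e^{A_0\tau}Ne^{A_0^T\tau}.
\label{eq:delay}
\end{equation}

\section{Observers and conditions on the plant}
\label{sec:plants}

A \emph{general observer} is a family of quantum channels, one for each $t$, from the output field on $[0,t]$ to $n/2$ modes with quadratures $x_o(t)$. The channels do not depend on the plant's initial state. This covers every device that does not act back on the plant.

A \emph{linear observer} is a system of $n_o\ge n$ quadratures $\xi$ with constant real coefficients,
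\begin{equation}
\begin{gathered}
d\xi=F\xi\,dt+K\,dy+B_o\,dw_o,\qquad x_o=S\xi,\\
F\Theta_{n_o}+\Theta_{n_o}F^T+K\Theta_yK^T+B_o\Theta_{n_{w_o}}B_o^T=0 .
\end{gathered}
\label{eq:obs}
\end{equation}
Here $S=[I_n\;\,0]$ and $w_o$ is an independent vacuum field. The second line is the realizability condition, so $x_o$ consists of physical modes. The observer's own outputs play no role. The observers of \cite{MHJ15} have $n_o=n$ and $F=A-KC$.

We now define the quantities that enter our criteria.
\begin{itemize}
\item $\alpha$ is the larger of $0$ and the greatest real part of an eigenvalue of $A$.
\item $\mathcal O$ is the unobservable subspace of $(A,C)$. The reachable subspace of Eq.~\eqref{eq:dual} is $\mathcal O^\perp$.
\item $\mathcal V=\bigcap_{k\ge0}\ker[\Omega B^T(A^T)^k]$, which equals $\ker Q_t$ for every $t>0$. For $v\in\mathcal V$, the variable $v^Tx_p$ is driven only by annihilation noise.
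\item $\mathcal R$ is the subspace of points reached from $z(0)=0$ by a trajectory that is noiseless up to the time of arrival. It is computed by a finite subspace recursion \cite[Ch.~7]{TSH01}.
\end{itemize}
Free trajectories in $\mathcal V$ are noiseless, so $\mathcal V\cap\mathcal R$ is invariant under $A^T$.

\begin{definition}
An eigenvector $v$ of $A^T$, with eigenvalue $\lambda$ and $\Re\lambda>0$, is a \emph{masked mode} if some $u\in\mathbb C^n$ satisfies
\begin{equation}
(A+\lambda)u+BB^Tv=0,\qquad Cu+DB^Tv=0 .
\label{eq:mask}
\end{equation}
\end{definition}

We will see that a masked mode is correlated with the output exactly as an uncertain initial displacement would be. Our three conditions are the following.
\begin{description}
\item[\rm(C1)] Every eigenvalue of $A$ on $\mathcal O$ has real part less than $-\alpha$.
\item[\rm(C2)] The plant has no masked mode.
\item[\rm(C3)] Every eigenvalue of $A^T$ on $\mathcal V/(\mathcal V\cap\mathcal R)$ has real part less than $-\alpha$.
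\end{description}
Let $\gamma_*$ be the minimum of $-\Re\lambda$ over the eigenvalues appearing in (C1) and (C3), with $\gamma_*=\infty$ if there are none. Conditions (C1) and (C3) together say that $\gamma_*>\alpha$.

For any eigenvector $v$, multiplying the first equation of \eqref{eq:mask} by $v^\dagger$ gives
\begin{equation}
2(\Re\lambda)\,v^\dagger u=-|B^Tv|^2 .
\label{eq:vu}
\end{equation}

\begin{lemma}
\label{lem:basic}
Under (C1), $B^Tv\neq0$ for every eigenvector $v$ of $A^T$, and $\mathcal V\cap\bar{\mathcal V}=0$. If (C2) also holds, then $A^T$ is Hurwitz on $\mathcal V$.
\end{lemma}

\begin{proof}
Let $A^Tv=\lambda v$. If $B^Tv=0$, then Eq.~\eqref{eq:PR} gives $A\Theta v=-\lambda\Theta v$ and $C\Theta v=0$. Since $\Re(-\lambda)\ge-\alpha$, this contradicts (C1). The subspace $\mathcal V\cap\bar{\mathcal V}$ is invariant and lies in $\ker B^T$, so it is zero.

If $v\in\mathcal V$, then $i\Theta_wB^Tv=-B^Tv$, and Eq.~\eqref{eq:PR} shows that $u=-i\Theta v$ solves Eq.~\eqref{eq:mask}. Hence Eq.~\eqref{eq:vu} excludes $\Re\lambda=0$, and (C2) excludes $\Re\lambda>0$.
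\end{proof}

\section{Existence of CMT observers}
\label{sec:main}

Let $\mu_p,\mu_o$ be the means and $\Sigma_p,\Sigma_o$ the symmetrized covariance matrices of $x_p$ and $x_o$. Put $e_\mu=\mu_p-\mu_o$ and $e_\Sigma=\Sigma_p-\Sigma_o$.

\begin{definition}
An observer is a \emph{CMT observer} if, for every initial state with finite second moments, $x_o(t)$ has finite second moments, $e_\mu(t)\to0$ and $e_\Sigma(t)\to0$. For a linear observer, the initial state is any joint state of plant and observer.
\end{definition}

The modes that do not decay are the difficult ones. Let $\mathcal U$ be the spectral subspace of $A^T$ for the eigenvalues with $\Re\lambda\ge0$. Let the rows of $U$ be a real basis of $\mathcal U$, and write $UA=A_uU$. Let $\Pi$ be the spectral projector of $A$ for the remaining eigenvalues, so that $\ker\Pi^T=\mathcal U$.

\begin{lemma}
\label{lem:key}
Under (C1) and (C2) there is a finite filter for $U$ with $N\succ0$.
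\end{lemma}

\begin{proof}
We may assume $\mathcal U\ne0$. By (C1), $\mathcal U\subset\mathcal O^\perp$, so finite filters for $U$ exist. Suppose that none has $N\succ0$.

\emph{Step 1: a dual certificate.} By concavity, the matrices $N-X$, with $N$ the margin of a finite filter and $X\succeq0$, form a convex set. It misses the open cone of positive definite matrices. By separation, the compact convex set
\[
\mathcal K=\{P\succeq0:\ \tr P=1,\ \tr(PN)\le0\text{ for all such }N\}
\]
is nonempty. By Eq.~\eqref{eq:delay}, the maps $P\mapsto e^{A_u^T\tau}Pe^{A_u\tau}$, normalized to unit trace, form a continuous semigroup on $\mathcal K$.

We use the usual Perron--Frobenius argument. By Brouwer's theorem the fixed point sets at $\tau=2^{-j}$ are nonempty. They are compact and nested, so some $P\in\mathcal K$ is fixed for all $\tau\ge0$. The normalizing factor is continuous and multiplicative in $\tau$. Hence, for some real $\beta$,
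\begin{equation}
e^{A_u^T\tau}Pe^{A_u\tau}=e^{2\beta\tau}P\qquad(\tau\in\mathbb R).
\label{eq:eigP}
\end{equation}
The range of $P$ is invariant under $A_u^T$, so it contains an eigenvector $c$, with eigenvalue $\lambda$ say. We have $P\succeq\epsilon cc^\dagger$ for some $\epsilon>0$. Letting $\tau\to\pm\infty$ in Eq.~\eqref{eq:eigP} gives $\beta=\Re\lambda\ge0$. Put $v=U^Tc$, so that $A^Tv=\lambda v$.

\emph{Step 2: the case $\beta=0$.} Equations \eqref{eq:delay} and \eqref{eq:eigP} give
\[
0\ge\tr(PN_\tau)\ge\epsilon\tau\,v^\dagger B\Omega B^Tv+\tr(PN)
\]
for all $\tau>0$. Hence $v\in\mathcal V$, contradicting Lemma~\ref{lem:basic}.

\emph{Step 3: the case $\beta>0$.} Let $(z,g)$ be any real finite trajectory with $z(0)=0$, and put
\[
\chi=\int_0^\infty e^{A_us}UB\Omega r\,ds,\qquad \|r\|^2=\int_0^\infty|r|^2ds .
\]
By Eq.~\eqref{eq:green}, $\chi$ is real. Take a fixed finite filter and a time $\tau$ beyond its support. For real $\delta$, add to it the term $\delta e^{A_u\tau}\chi\,(z^T,g^T)(s-\tau)$ for $s\ge\tau$. The result is a finite filter for $U$. The supports are disjoint, so $\tr(PN)$ changes by
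\[
e^{2\beta\tau}\big(2\delta-\delta^2\|r\|^2\big)\,\chi^TP\chi .
\]
Take $\delta>0$ small and let $\tau\to\infty$. Since $P\in\mathcal K$, we must have $P\chi=0$. Thus $c^\dagger\chi=0$, and so $c^T\chi=0$ because $\chi$ is real. This means that
\begin{equation}
\int_0^\infty e^{\lambda s}v^TBr\,ds=0
\label{eq:orth}
\end{equation}
for every real finite trajectory starting at $0$.

For a real finite trajectory starting at $\zeta\in\mathcal O^\perp$, the integral in Eq.~\eqref{eq:orth} therefore depends only on $\zeta$. It is linear in $\zeta$, so it equals $u^T\zeta$ for some $u\in\mathbb C^n$. Applying a constant $g$ on $[0,t]$ and then steering to zero, we obtain
\[
u^T\zeta=\int_0^te^{\lambda s}v^TBr\,ds+e^{\lambda t}u^Tz(t).
\]
Differentiating at $t=0$ gives
\[
\zeta^T\big[(A+\lambda)u+BB^Tv\big]=g^T\big[Cu+DB^Tv\big]
\]
for all real $g$ and all real $\zeta\in\mathcal O^\perp$. Hence the second bracket vanishes and the first lies in $\mathcal O$. By (C1), $A+\lambda$ is invertible on $\mathcal O$. Adding a suitable element of $\mathcal O$ to $u$ therefore solves Eq.~\eqref{eq:mask}, which contradicts (C2).
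\end{proof}

We will twice use Finsler's lemma: if a Hermitian form $N$ is positive definite on the kernel of a form $X\succeq0$, then $N+cX\succ0$ for large $c$.

\begin{theorem}
\label{th:general}
The plant \eqref{eq:plant} has a general CMT observer if and only if (C1) and (C2) hold.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Extend the rows of $U$ to a real basis of $\mathcal O^\perp$, and then to a basis of $\mathbb R^n$. Assign to these three groups of vectors the trajectories of Lemma~\ref{lem:key}, arbitrary real finite trajectories, and free trajectories, respectively. By linearity this defines a filter for $I$. For large $T$, the kernel $G$ is supported in $[0,T]$ and $\operatorname{ran}Z(T)\subset\mathcal O$. Put
\[
\tilde N=\Re\!\int_0^T\!\!\Delta\,ds+i\Big(\Theta-\!\int_0^T\!\!G\Theta_yG^Tds\Big)+c\,\Pi\Pi^T .
\]
By Eq.~\eqref{eq:ImN}, $U\tilde NU^T$ is the margin found in Lemma~\ref{lem:key}. Hence $\tilde N\succ0$ for large $c$. Let $\eta$ be vacuum noise with complex covariance $\tilde N$, as in Eq.~\eqref{eq:M0}. Then
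\begin{equation}
x_o(T)=\int_0^TG(T-t')\,dy(t')+\eta
\label{eq:capture}
\end{equation}
obeys the canonical commutation relations, and so defines a Gaussian channel. After time $T$, let $x_o$ evolve as an independent replica of the plant.

By Eq.~\eqref{eq:rep}, $e_\mu(T)=Z(T)\mu_p(0)$ and
\[
e_\Sigma(T)=Z(T)X+X^TZ(T)^T-c\,\Pi\Pi^T ,
\]
where $X=\Sigma_p(0)[e^{AT}-Z(T)/2]^T$. Thereafter $\dot e_\mu=Ae_\mu$ and $\dot e_\Sigma=Ae_\Sigma+e_\Sigma A^T$. We have $e^{At}\Pi\to0$. By (C1), $e^{At}Z(T)$ decays at a rate greater than $\alpha$. So both errors tend to zero.

\emph{Necessity: the means converge quickly.} We first show that, for any initial states $\rho$ and $\rho'$,
\begin{equation}
e^{\alpha t}\delta(t)\to0,\qquad \delta(t)=e_\mu(t;\rho)-e_\mu(t;\rho').
\label{eq:fast}
\end{equation}
This is immediate if $\alpha=0$, so let $\alpha>0$. Put $a(t)=\mu_p(t;\rho)-\mu_p(t;\rho')$. The covariance error of the equal mixture of $\rho$ and $\rho'$ is the average of their two errors plus $(a\delta^T+\delta a^T-\delta\delta^T)/4$. Since $\delta\to0$ and $\|a\delta^T+\delta a^T\|_F^2\ge2|a|^2|\delta|^2$, we get $|a||\delta|\to0$.

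Let $v_0$ be an eigenvector of $A^T$ whose eigenvalue has real part $\alpha$. If $v_0^Ta(0)\ne0$, then $|a(t)|$ is at least a positive multiple of $e^{\alpha t}$, and Eq.~\eqref{eq:fast} follows. Otherwise, compare both states with a third one, displaced so that this case applies.

Displacing the initial state by a real $u\in\mathcal O$ leaves the state of the output unchanged. Equation~\eqref{eq:fast} then gives $e^{\alpha t}e^{At}u\to0$, which is (C1).

\emph{Necessity: masked modes.} Suppose that $v$ is masked. Prepare the plant in a coherent state whose mean $\theta$ is a standard normal random vector. Then $\mu_p=0$ and $\Sigma_p(0)=2I$. Put $b=2v-u$. The equation $\dot\Sigma_p=A\Sigma_p+\Sigma_pA^T+BB^T$ and Eq.~\eqref{eq:mask} give
\begin{equation}
\Sigma_p(s)v-u=e^{(A+\lambda)s}b .
\label{eq:Sv}
\end{equation}
For $s<t$, the covariance of $dy(s)$ with $v^Tx_p(t)$ is therefore
\[
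e^{\lambda(t-s)}\big[C\Sigma_p(s)+DB^T\big]v\,ds=e^{\lambda t}Ce^{As}b\,ds .
\]
This is also the covariance of $dy(s)$ with $e^{\lambda t}b^T\theta$. So
\[
\psi=v^Tx_p(t)-e^{\lambda t}b^T\theta
\]
has mean zero, commutes with the output on $[0,t]$, and is uncorrelated with it. These variables are jointly Gaussian, so their characteristic function factorizes. The joint state of the output and the algebra generated by $\psi$ and $\psi^*$ is thus a product state. It remains a product after any channel acts on the output. Hence $\psi$ is uncorrelated with $x_o(t)$, even for a non-Gaussian observer. (This step is a form of Stein's Gaussian identity \cite{Stein81}.) It follows that
\[
v^\dagger\langle x_ox_p^T\rangle v=e^{\lambda t}\,\mathbb E\big[(b^T\theta)\,v^\dagger\big(e^{At}\theta-e_\mu(t;\theta)\big)\big].
\]

Let $\rho_j^\pm$ be the mixtures of coherent states whose densities relative to the law of $\theta$ are $\sqrt{2\pi}\max(\pm\theta_j,0)$. Then
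\[
\sqrt{2\pi}\,\mathbb E[\theta_je_\mu(t;\theta)]=e_\mu(t;\rho_j^+)-e_\mu(t;\rho_j^-),
\]
which is $o(e^{-\alpha t})$ by Eq.~\eqref{eq:fast}. With Eq.~\eqref{eq:Sv} we obtain
\[
v^\dagger\langle x_ox_p^T\rangle v=v^\dagger\Sigma_p(t)v-v^\dagger u+o(1).
\]
So the covariance matrix $\Sigma_e$ of $x_p-x_o$ satisfies
\[
v^\dagger\Sigma_ev=v^\dagger(\Sigma_o-\Sigma_p)v+2\Re(v^\dagger u)+o(1).
\]
Since $x_p$ and $x_o$ commute, $\Sigma_e\pm2i\Theta\succeq0$. Using Eq.~\eqref{eq:vu}, we conclude that
\begin{equation}
\liminf_{t\to\infty}v^\dagger(\Sigma_o-\Sigma_p)v\ge\frac{|B^Tv|^2}{\Re\lambda}+2|v^\dagger\Theta v| .
\label{eq:gap}
\end{equation}
The right side is positive by Lemma~\ref{lem:basic}. This contradicts $e_\Sigma\to0$.
\end{proof}

The bound \eqref{eq:gap} holds for any general observer with finite second moments whose means satisfy Eq.~\eqref{eq:fast}.

The observer just constructed switches its behavior at time $T$. A time-invariant observer cannot wait for excess noise to decay, and this is the origin of the third condition.

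\begin{theorem}
\label{th:linear}
The plant \eqref{eq:plant} has a linear CMT observer if and only if (C1), (C2) and (C3) hold. In that case, for every $\gamma\in(\alpha,\gamma_*)$ there is one with all eigenvalues of $F$ in $\Re\lambda<-\gamma$ and
\begin{equation}
e_\mu=O(e^{-\gamma t}),\qquad e_\Sigma=O(e^{-(\gamma-\alpha)t}).
\label{eq:rates}
\end{equation}
For $\gamma>\gamma_*$, no linear CMT observer has $e_\mu=O(e^{-\gamma t})$ for all initial states.
\end{theorem}

\begin{proof}
\emph{Necessity.} A linear observer started in the vacuum is a general observer, so (C1) and (C2) hold. Consider the filter for $I$ with $G(s)=Se^{Fs}K$. By Eqs.~\eqref{eq:rep} and \eqref{eq:fast}, $Z(t)=o(e^{-\alpha t})$.

Let $v\in\mathcal V$. By Lemma~\ref{lem:basic}, $v^\dagger(\Sigma_p+i\Theta)v\to0$, and so $v^\dagger(\Sigma_o+i\Theta)v\to0$. Independent sources contribute nonnegative terms to the latter quantity. Since $\Omega E_0^Tv=0$, the field $w$ contributes $\int_0^tv^\dagger E\Omega E^Tv\,ds$, which must therefore vanish. Thus $(Z^Tv,G^Tv)$ is noiseless, and
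\[
e^{A^Ts}v-Z(s)^Tv\in\mathcal R .
\]
Hence $e^{A^Ts}$ on $\mathcal V/(\mathcal V\cap\mathcal R)$ decays at least as fast as $Z(s)$. So does $e^{As}$ on $\mathcal O$, where it equals $Z(s)$. This proves (C3) and the last assertion.

\emph{Sufficiency, step 1: noiseless trajectories.} We recall a standard parametrization \cite{TSH01}. A noiseless trajectory starting in $\mathcal W=\mathcal V+\mathcal R$ stays there. Indeed, after subtracting a free trajectory in $\mathcal V$ it starts in $\mathcal R$, and it then remains in $\mathcal R$ by concatenation. Such a trajectory lies almost everywhere in the subspace
\[
\Gamma=\{(z,g):\ z,\,A^Tz-C^Tg\in\mathcal W,\ \Omega r=0\}.
\]
The projection of $\Gamma$ on its first component contains $\mathcal V$ and, by continuity of $z(s)$, also $\mathcal R$. So $\Gamma=\{(z,\Gamma_1z+\Gamma_2h):z\in\mathcal W\}$, with $h$ arbitrary and $\Gamma_2$ injective.

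The noiseless trajectories in $\mathcal W$ are therefore the solutions of a linear system with free input $h$. Its reachable subspace is $\mathcal R$, and its motion on $\mathcal W/\mathcal R\cong\mathcal V/(\mathcal V\cap\mathcal R)$ is induced by $A^T$. Since $\gamma<\gamma_*$, state feedback can place all its eigenvalues in $\Re\lambda<-\gamma$. The same is true of the unconstrained system \eqref{eq:dual}.

\emph{Step 2: a filter with nonnegative margin.} Call a filter for $I$ \emph{admissible} if $e^{\gamma s}Z$ and $e^{\gamma s}G$ are square integrable and $\Omega E^Tv=0$ for all $v\in\mathcal V$. Its margin then satisfies $N\mathcal V=0$, and so defines a Hermitian form on $\mathbb C^n/\mathcal V$.

By Lemma~\ref{lem:basic}, the sum $\mathcal U\oplus\mathcal V\oplus\bar{\mathcal V}$ is direct. Form a basis of $\mathbb C^n$ from the rows of $U$, a basis of $\mathcal V$, the conjugates of that basis, and further real vectors. Assign to these, respectively, the trajectories of Lemma~\ref{lem:key}, noiseless trajectories, their conjugates, and real trajectories. By step 1, all can be chosen to decay at a rate greater than $\gamma$. The assignment commutes with conjugation, so it defines an admissible filter, and $UNU^T\succ0$.

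The matrix $X=\Pi Q_1\Pi^T\succeq0$ has kernel $\mathcal U\oplus\mathcal V$. Finsler's lemma on $\mathbb C^n/\mathcal V$ gives $N\succeq-cX$ for some $c$. Delay preserves admissibility, and for $\tau\ge1$,
\[
N_\tau\succeq Q_1-c\,e^{A\tau}Xe^{A^T\tau}.
\]
The last term vanishes on $\mathcal V$ and tends to zero, while $Q_1$ is positive definite on $\mathbb C^n/\mathcal V$. For large $\tau$, the margin $N_\tau$ is therefore positive definite on $\mathbb C^n/\mathcal V$.

\emph{Step 3: a rational filter.} Fix $\kappa>\gamma$ and consider the trajectories of the delayed filter that start at our basis vectors. View each as a solution of the appropriate closed-loop system of step 1. Its input is square integrable with weight $e^{2\gamma s}$. By completeness of the Laguerre functions, this input can be approximated in the weighted norm by $e^{-\kappa s}$ times a polynomial. We keep real trajectories real and conjugate pairs conjugate.

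The resulting filters are admissible and converge in the weighted norm. The margin is continuous in that norm because $\gamma>\alpha$. We thus obtain a filter with $N\succeq0$ whose entries are exponential polynomials with exponents in $\Re\lambda<-\gamma$.

\emph{Step 4: physical realization.} Choose a real controllable single-input pair $(f,k)$ of dimension $m$, with eigenvalues in $\Re\lambda<-\gamma$, such that the entries of $G$ lie in the span of the entries of $e^{fs}k$. Choose coordinates in which the controllability Gramian is $I$, so that $f+f^T+kk^T=0$. Consider
\begin{equation}
\begin{aligned}
d\xi_1&=(f\otimes I_{n_y})\xi_1\,dt+(k\otimes I_{n_y})\,dy,\\
d\xi_2&=-\kappa\xi_2\,dt+\sqrt{2\kappa}\,dw_o ,
\end{aligned}
\label{eq:bank}
\end{equation}
where $\xi_2$ has $2n$ components. This network of passive cavities satisfies the realizability condition in Eq.~\eqref{eq:obs}.

There is a real matrix $M$ with $G(s)=M(e^{fs}k\otimes I_{n_y})$, and $\int_0^\infty G\Theta_yG^Tds=M\Theta_{mn_y}M^T$. Take $M_0$ from Eq.~\eqref{eq:M0}. Then Eq.~\eqref{eq:ImN} gives
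\[
M\Theta_{mn_y}M^T+M_0\Theta_{2n}M_0^T=\Theta .
\]
Hence $[M\;M_0]$ can be completed to a real symplectic matrix. In the coordinates it defines, Eq.~\eqref{eq:bank} is a linear observer with $x_o=M\xi_1+M_0\xi_2$.

By Eq.~\eqref{eq:rep}, the coefficients of the initial operators in $x_p-x_o$ decay at a rate greater than $\gamma$. They contribute $O(e^{-\gamma t})$ to $e_\mu$ and $O(e^{-(\gamma-\alpha)t})$ to $e_\Sigma$. The fields contribute to $e_\Sigma$ the real part of
\[
\int_0^t\Delta\,ds-(1-e^{-2\kappa t})N=e^{-2\kappa t}N-\int_t^\infty\Delta\,ds ,
\]
which is also $O(e^{-(\gamma-\alpha)t})$. This proves Eq.~\eqref{eq:rates}.
\end{proof}

For these observers the covariance of $x_p-x_o$ stays bounded, even when $\Sigma_p$ diverges. The design problem is also convex. On a fixed finite-dimensional space of exponential polynomials, admissibility is an affine constraint, and $N\succeq0$ becomes a linear matrix inequality after taking a Schur complement.

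If $\alpha=0$, then (C2) is vacuous, (C1) is detectability, and (C3) follows from Lemma~\ref{lem:basic}. This gives the following consequence.

\begin{corollary}
\label{cor}
A plant with no exponentially growing mode has a linear CMT observer if and only if $(A,C)$ is detectable.
\end{corollary}

We now specialize to $D=I$. Let $\Phi_T$ be the channel taking the plant's initial state to its state at time $T$. The output is then the whole environment, so the map from the initial state to the output is complementary to $\Phi_T$. The channel $\Phi_T$ is \emph{antidegradable} if it can be obtained by applying a further channel to this output \cite{CG06}.

\begin{theorem}
\label{th:full}
For $D=I$ the following are equivalent.
\begin{enumerate}
\item[(a)] A general CMT observer exists.
\item[(b)] $(A,C)$ is detectable and $(A,B\Omega)$ is stabilizable.
\item[(c)] For every $\gamma>\alpha$ there is a linear CMT observer satisfying Eq.~\eqref{eq:rates}.
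\item[(d)] $\Phi_T$ is antidegradable for some finite $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Stabilizability of $(A,B\Omega)$ means that $A^T$ is Hurwitz on $\mathcal V$. So (a) implies (b) by Theorem~\ref{th:general} and Lemma~\ref{lem:basic}. Clearly (c) implies (a). So does (d), since we can apply the antidegrading channel at time $T$ and then run a replica of the plant.

Assume (b). Equation~\eqref{eq:PR} now reads
\begin{equation}
C\Theta=-\Theta_wB^T,\qquad (A-BC)\Theta=-\Theta A^T .
\label{eq:PRfull}
\end{equation}
If $\Theta v$ is an unobservable eigenvector of $A$ with eigenvalue $\lambda$, then $B^Tv=0$ and $A^Tv=-\lambda v$. Detectability requires $\Re\lambda<0$, while stabilizability requires $\Re\lambda>0$. Hence $\mathcal O=0$.

Suppose that $v$ is masked, and write $u=\Theta v'$. Equations \eqref{eq:mask} and \eqref{eq:PRfull} give $A^Tv'=\lambda v'$ and $B^Tv=\Theta_wB^Tv'$. Therefore
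\[
B^T(v+iv')=i\bar\Omega B^Tv',\quad B^T(v-iv')=-i\Omega B^Tv' .
\]
Both $v+iv'$ and the conjugate of $v-iv'$ thus lie in $\mathcal V$. At least one of them is nonzero, and it is an unstable eigenvector. This contradicts (b), so (C2) holds.

Next we show that $\mathcal V\subset\mathcal R$. Noiseless trajectories are obtained by setting $g=B^Tz-r$, with $r(s)\in\ker\Omega$ arbitrary. Then $\Theta_wr=ir$, and Eq.~\eqref{eq:PRfull} gives
\[
\frac{d}{ds}\Theta z=-A\Theta z-iBr .
\]
So $\Theta\mathcal R$ is the reachable subspace of $(A,B\bar\Omega)$, and
\[
\mathcal R=\{z:\ v^T\Theta z=0\text{ for all }v\in\mathcal V\}.
\]
For $v,v'\in\mathcal V$, integrating Eq.~\eqref{eq:green} along their free trajectories gives $v^T\Theta v'=\int_0^\infty r^T\Theta_wr'ds$. The integrand equals both $ir^Tr'$ and $-ir^Tr'$, so it vanishes. Thus $\mathcal V\subset\mathcal R$ and $\gamma_*=\infty$, and Theorem~\ref{th:linear} gives (c).

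Finally, since $\mathcal O=0$ and $\mathcal V\subset\mathcal R$, all the trajectories in step 2 of that proof can be chosen finite. We obtain a filter for $I$ that vanishes from some time $T$ onward and has $N\succeq0$. Use it in Eq.~\eqref{eq:capture}, with $\eta$ of complex covariance $N$. By Eq.~\eqref{eq:rep}, $x_o(T)$ equals $e^{AT}x_p(0)$ plus independent centered Gaussian noise of complex covariance $Q_T$. This channel is $\Phi_T$, which proves (d).
\end{proof}

A Hurwitz plant satisfies (b) automatically. With all outputs accessible, it can therefore be tracked at any rate. The rate limit noted in \cite{MHJ15} is, for such plants, a limit of the observer class.

\section{Applications and examples}
\label{sec:ex}

\subsection{Tracking a single-mode plant at threshold}

Section V\,C of the arXiv version of \cite{MHJ15} states that there is no CMT observer for the plant
\[
A=\begin{bmatrix}-1&1\\1&-1\end{bmatrix},\quad C=-B=\sqrt2\,I,\quad D=I .
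\]
This plant is observable with $\alpha=0$, so Corollary~\ref{cor} provides one. In fact there is one within the class of \cite{MHJ15}. Let $\Pi_0$ be the orthogonal projector onto $(1,1)^T$, so that $A=-2(I-\Pi_0)$. Take
\[
K=\sqrt2\,\Pi_0,\quad F=A-KC=-2I,\quad B_o=\sqrt2\,(I+\Pi_0).
\]
For one mode, realizability reads $\tr F+\det K+\det B_o=0$, which holds. The difference $e=x_p-x_o$ obeys
\[
de=-2e\,dt-\sqrt2\,(I+\Pi_0)(dw+dw_o),
\]
so its covariance $\Sigma_e$ tends to $I+3\Pi_0$. The symmetrized cross covariance $X$ of $x_p$ and $e$ obeys $\dot X=(A-2)X+2(I+\Pi_0)$, so $X\to(I+3\Pi_0)/2$. Hence $e_\Sigma=X+X^T-\Sigma_e\to0$, and the statement in \cite{MHJ15} is incorrect.

\subsection{Failed tracking of an ideal amplifier}

Take $A=I/2$, $B=C=\diag(1,-1)$ and $D=I$. In terms of annihilation operators this is the quantum-limited amplifier \cite{Caves82},
\[
da=\tfrac12a\,dt+dW^*,\qquad dY=a^*dt+dW .
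\]
It is observable, so it has MT observers. But every $v\ne0$ is masked, with $u=-v$, so no device can track its covariance. For $v=(1,i)^T/\sqrt2$, the right side of Eq.~\eqref{eq:gap} equals $4$, an excess of two photons.

This bound is sharp. The output mode
\[
c=(e^t-1)^{-1/2}\int_0^te^{s/2}dY(s)
\]
equals $\sqrt{e^t-1}\,a^*(0)+e^{t/2}b_0$, where $b_0$ is a vacuum mode. Measure $c$ by heterodyne detection, and prepare the coherent state whose amplitude is $(1-e^{-t})^{-1/2}$ times the conjugate of the outcome. The means are then exact, and
\[
\Sigma_o-\Sigma_p=\big[4+2/(e^t-1)\big]I .
\]

For observable plants with $D=I$, this is the only way to fail. Observability implies (C1), so if Theorem~\ref{th:full}(b) fails, the proof of Lemma~\ref{lem:basic} gives an eigenvector $v\in\mathcal V$ with $\Re\lambda>0$ and $iv^\dagger\Theta v>0$. After normalization, $a^*=v^Tx_p$ is a creation operator obeying
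\[
da^*=\lambda a^*dt+\sqrt{2\Re\lambda}\,dW
\]
for some vacuum annihilation process $W$. The plant then contains an ideal amplifier as an autonomous mode.

\subsection{A two-mode plant that requires auxiliary modes}

Consider an empty cavity next to an unstable degenerate parametric amplifier:
\[
A=\diag(-\tfrac12,-\tfrac12,\alpha,-1-\alpha),\quad C=D=-B=I,
\]
with $\alpha>1/2$. The only unstable eigenvector is real and so is not in $\ker\Omega$. Hence Theorem~\ref{th:full}(b) holds, and linear CMT observers exist. We show that each of them has
\begin{equation}
n_o>\tfrac14(2\alpha-1)\ln2 .
\label{eq:order}
\end{equation}

Let $v=(1,i,0,0)^T/2\in\mathcal V$, and let $p=e^{-s/2}v-Z^Tv$ and $g=G^Tv$ for the observer's filter. The proof of Theorem~\ref{th:linear} shows that $\Omega(g-p)=0$. On the first two components we have $\dot p=-p/2+g$, so there $\Omega\dot p=\Omega p/2$. Since $p(0)=0$, it follows that $\Omega p=\Omega g=0$ on these components. They therefore equal $\sigma(s)$ and $\phi(s)$ times $(1,i)^T/2$, where $\dot\sigma=-\sigma/2+\phi$.

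The first field contributes $\int_0^t|\phi-\sigma|^2ds$ to $v^\dagger(\Sigma_o-i\Theta)v$, which must tend to $1$. Also $|\phi|^2-|\phi-\sigma|^2=d|\sigma|^2/ds$, and $\sigma$ vanishes at $0$ and $\infty$. Hence $\int_0^\infty|\phi|^2ds\le1$.

Since $Z=o(e^{-\alpha s})$, the exponential polynomial $e^{-s/2}-\sigma$ is $o(e^{-\alpha s})$. It follows that $\int_0^\infty e^{s/2}\phi\,ds=1$ and that the exponents $-\nu_l$ of $\phi$ satisfy $\Re\nu_l>\alpha$. Counted with multiplicity, there are at most $n_o$ of them, because $G=Se^{Fs}K$. The functions with Laplace transforms
\[
\frac{\sqrt{2\Re\nu_l}}{\omega+\nu_l}\prod_{j<l}\frac{\omega-\bar\nu_j}{\omega+\nu_j}
\]
form an orthonormal basis of the exponential polynomials with these exponents \cite{NG97}. Evaluate them at $\omega=-1/2$ and apply the Cauchy--Schwarz inequality. The resulting sum telescopes, giving
\[
1\le\prod_l\Big|\frac{2\nu_l+1}{2\nu_l-1}\Big|^2-1<\Big(\frac{2\alpha+1}{2\alpha-1}\Big)^{2n_o}-1 .
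\]
Equation~\eqref{eq:order} now follows from $\ln(1+x)\le x$. For $\alpha\ge13$ it excludes $n_o=4$, and thus every observer of the form used in \cite{MHJ15}. No bound on $n_o$ in terms of $n$ alone is possible.

\subsection{A plant that requires a time-varying observer}

Let the output of an empty cavity pass through an amplifying cavity whose idler field $W_2$ is inaccessible:
\begin{align*}
da_1&=-\tfrac12a_1dt-dW_1,\\
da_2&=-(\tfrac12a_2+\sqrt2a_1)dt-\sqrt2\,dW_1-dW_2^*,\\
dY&=(a_1+\sqrt2a_2)dt+dW_1 .
\end{align*}
This plant is Hurwitz and observable, and $a_1$ gives a vector in $\mathcal V$ with eigenvalue $-1/2$. A noiseless trajectory starting at $0$ corresponds to a variable $\int(\phi_1dY+\phi_2dY^*)$ that contains no creation noise. The coefficient of $dW_1^*$ is a Volterra operator of the second kind applied to $\phi_2$, so $\phi_2=0$. The coefficient of $dW_2^*$ is a nonzero multiple of the convolution of $\phi_1$ with $e^{-s/2}$, so $\phi_1=0$. Hence $\mathcal R=0$ and $\gamma_*=1/2$. No linear CMT observer can improve on the exponential rate of a disconnected replica.

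Now adjoin the parametric amplifier of the previous example, with $\alpha>1/2$, on a separate accessible channel. The subspaces and Eq.~\eqref{eq:mask} split between the two uncoupled parts. So (C1) and (C2) hold, while (C3) fails. This plant is tracked by the switched observer of Theorem~\ref{th:general}, but by no linear time-invariant observer of any size.

\section{Discussion and outlook}
\label{sec:disc}

Conditions (C1) and (C2) are the extension of detectability asked for in \cite{MHJ15}. The first says that invisible modes must decay faster than any mode grows. The second excludes growing modes that every estimate with accurate means must reproduce with excess noise. Without exponential growth they reduce to ordinary detectability. With all outputs accessible they take the form of the classical hypotheses for Kalman filtering, with $B\Omega$ as the noise matrix.

In the latter case the link with no-cloning is exact. Asymptotic tracking of just two moments is possible if and only if, at some finite time, the environment can produce a system with exactly the plant's reduced state for every initial state. For an observable plant, the only obstruction is an embedded ideal amplifier, which is not two-extendible at any gain \cite{LKAW19}.

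We have not determined the least number of observer modes in general. In particular, we do not have a gain-free criterion for the restricted class $n_o=n$. Equation~\eqref{eq:order} shows that the answer depends on the plant's rates as well as its dimension. Natural next steps are to optimize the mean square error over the convex set of admissible filters with $N\succeq0$, and to study these observers inside a feedback loop.

\appendix
\section{Notation}

We write $\Theta_m=I_{m/2}\otimes\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, and abbreviate $\Theta_n$, $\Theta_{n_w}$, $\Theta_{n_y}$ to $\Theta$, $\Theta_w$, $\Theta_y$. For vectors and matrices, a bar, $T$ and $\dagger$ denote the entrywise conjugate, the transpose and the conjugate transpose, while $\Re$ and $\Im$ act entrywise. An asterisk denotes the adjoint of an operator. Subspaces are complex unless stated otherwise. The Euclidean and Frobenius norms are $|\cdot|$ and $\|\cdot\|_F$, and $\succeq$ is the semidefinite order. The complex covariance of a vector of quadratures is $\Sigma+i\Theta$, and that of a centered noise vector $\eta$ is $\langle\eta\eta^T\rangle$. A map is Hurwitz if its eigenvalues have negative real parts. An exponential polynomial is a finite linear combination of functions $s^je^{\lambda s}$, and the numbers $\lambda$ are its exponents.

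\begin{thebibliography}{99}
\bibitem{WM10} H. M. Wiseman and G. J. Milburn, \emph{Quantum Measurement and Control} (Cambridge University Press, 2010).
\bibitem{JNP08} M. R. James, H. I. Nurdin, and I. R. Petersen, IEEE Trans. Autom. Control \textbf{53}, 1787 (2008).
\bibitem{MJ12} Z. Miao and M. R. James, in \emph{Proc. 51st IEEE Conference on Decision and Control} (2012), p.~1680.
\bibitem{MJP16} Z. Miao, M. R. James, and I. R. Petersen, Automatica \textbf{71}, 264 (2016).
\bibitem{VP13} I. G. Vladimirov and I. R. Petersen, arXiv:1301.3154.
\bibitem{VA14} S. L. Vuglar and H. Amini, arXiv:1401.2259.
\bibitem{GA16} J. E. Gough and N. H. Amini, arXiv:1609.06454.
\bibitem{MHJ15} Z. Miao, M. R. Hush, and M. R. James, Phys. Rev. A \textbf{92}, 012115 (2015); arXiv:1502.03590.
\bibitem{LGN18} M. Levitt, M. Gu\c{t}\u{a}, and H. I. Nurdin, arXiv:1612.02681.
\bibitem{GP24} F. Girotti and D. Poletti, arXiv:2412.10020.
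\bibitem{FG26} F. Fagnola and F. Girotti, arXiv:2609.01547.
\bibitem{LKAW19} L. Lami, S. Khatri, G. Adesso, and M. M. Wilde, Phys. Rev. Lett. \textbf{123}, 050501 (2019).
\bibitem{FMM23} D. Freirich, T. Michaeli, and R. Meir, arXiv:2306.02400.
\bibitem{TSH01} H. L. Trentelman, A. A. Stoorvogel, and M. Hautus, \emph{Control Theory for Linear Systems} (Springer, 2001).
\bibitem{Stein81} C. M. Stein, Ann. Statist. \textbf{9}, 1135 (1981).
\bibitem{CG06} F. Caruso and V. Giovannetti, Phys. Rev. A \textbf{74}, 062307 (2006).
\bibitem{Caves82} C. M. Caves, Phys. Rev. D \textbf{26}, 1817 (1982).
\bibitem{NG97} B. Ninness and F. Gustafsson, IEEE Trans. Autom. Control \textbf{42}, 515 (1997).
\end{thebibliography}

\end{document}
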